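\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\PGL{\mathrm{PGL}}
\def\Gal{\mathrm{Gal}}
\def\Spec{\mathrm{Spec}}
\def\cd{\mathrm{cd}}
\def\ol{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Strongly incompressible curves via fixed points]{Strongly incompressible curves via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia-Armas determined the finite groups $G$ and the fields $k$ for which there is a strongly incompressible $G$-curve over $k$. We give a short proof of his classification. All cases follow from one criterion, which we obtain from a single curve with prescribed fixed points and a single conic.
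\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group acting faithfully on a variety $X$ over a field $k$. A {\em $G$-compression} of $X$ is a dominant equivariant rational map from $X$ to a variety on which $G$ still acts faithfully. Following Z.~Reichstein \cite{Re04}, one calls $X$ {\em strongly incompressible} when it has no $G$-compressions other than birational ones.

Reichstein showed that such curves exist over $\mathbb{C}$ when $G$ has no faithful action in genus $0$ or $1$ \cite[Example 6]{Re04}. The existence problem for curves was then solved completely by M.~Garcia-Armas \cite{GA16}. As he observed, there are none in characteristic $p>0$: the relative Frobenius $X \to X^{(p)}$ is equivariant of degree $p$, and the action on its target is faithful because it is bijective on geometric points. From now on $k$ has characteristic $0$. His main results are the next two theorems, in which $\cd_2$ stands for cohomological $2$-dimension, $\omega_n$ is a primitive $n$-th root of unity, and $c_n = \omega_n + \omega_n^{-1}$.

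\begin{theorem}[{\cite[Thm. 1.1]{GA16}}] \label{Thm_No_Genus0}
If no curve of genus $0$ over $k$ carries a faithful $G$-action, then some $G$-curve over $k$ is strongly incompressible.
\end{theorem}

\begin{theorem}[{\cite[Thm. 1.2]{GA16}}] \label{Thm_List}
Let $n \geq 2$. For each group $G$ below, the stated condition is necessary and sufficient for the existence of a strongly incompressible $G$-curve over $k$.
\begin{enumerate}[\upshape(a)]
\item $G = \ZZ/n\ZZ$ or $D_{2n}$, with $n$ odd: $c_n \notin k$.
\item $G = \ZZ/n\ZZ$, with $n$ even: $\omega_n \notin k$.
\item $G = (\ZZ/2\ZZ)^2$: $\cd_2(k) > 0$.
\item $G = D_{2n}$, with $n \geq 4$ even: $c_n \notin k$ or $\cd_2(k) > 0$.
\item $G = A_4$, $S_4$ or $A_5$: $\cd_2(k) > 0$.
\end{enumerate}
\end{theorem}

The proof in \cite{GA16} treats the families separately. It constructs different curves for each, and computes Brauer classes by means of quaternion algebras, the conjugacy classes of finite subgroups of $\PGL_2(k)$, Serre's formula for trace forms, and torsors under elliptic curves. We use none of these. Instead we prove the following criterion, by an argument that is the same for every $G$.

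\begin{theorem}[see Propositions \ref{Prop_Necessary} and \ref{Prop_Sufficient}] \label{Thm_Criterion}
There is no strongly incompressible $G$-curve over $k$ if and only if $G$ has a faithful action on $\PP^1$ over $k$ such that
\begin{equation} \tag{$*$} \label{Eq_Star}
\cd_2(k) = 0, \quad \textrm{or some $G$-orbit in $\PP^1(k)$ has odd cardinality.}
\end{equation}
\end{theorem}

Theorem \ref{Thm_No_Genus0} follows at once, and Theorem \ref{Thm_List} is deduced in Section \ref{Sect_Groups}. Since an algebraically closed field has $\cd_2 = 0$, we also recover \cite[Cor. 1.3]{GA16}.

\begin{cor}
Over an algebraically closed field $k$, strongly incompressible $G$-curves exist precisely when $G$ does not embed in $\PGL_2(k)$.
\end{cor}

The main point, in Section \ref{Sect_Incompressibility}, is to replace the Brauer class by a point $p$ that is fixed by an involution $\sigma$ and sent to a Galois conjugate by a second involution commuting with $\sigma$. Such a point survives every compression, but it cannot lie on $\PP^1$ if $\sigma$ has a rational fixed point there. A curve with all the points we need is constructed in Appendix \ref{Appendix_Curve}. For the converse, in Section \ref{Sect_Maps}, we parametrize all equivariant maps to $\PP^1$ by a conic and see that their degrees are unbounded. This removes the need for self-compressions of $\PP^1$, which are given by explicit formulas in \cite{GA16} and, over an algebraically closed field, by invariant theory in \cite[\S 2]{Po19}.

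Several ingredients come from earlier work. Passing to a curve of minimal genus is the idea of \cite[Example 6]{Re04}. Garcia-Armas excludes genus $1$ with an $S_N$-cover of the line on which every element has a fixed point, built with the Chinese Remainder Theorem \cite[Thm. 3.2 and App. A]{GA16}. He also uses a rational fixed point of an involution for even cyclic groups \cite[\S 7]{GA16}. Our Theorem \ref{Thm_Curve} strengthens his construction, by the classical method of approximating local polynomials (cf. \cite[\S 5]{Sa82}). Non-cyclic decomposition groups serve as obstructions in the related problem of parametric Galois extensions \cite{KLN19, DKLN21}, and \cite[\S 3.3]{DKLN21} uses Jordan's lemma as we do. Finally, the description of equivariant maps as points of a twisted variety is standard (see \cite{DR15}); our conic is the geometric form of the invariant in \cite[\S 4]{GA16}.

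\section{Notation and preliminaries}

Put $\Gamma = \Gal(\ol{k}/k)$. Curves are smooth, projective and geometrically irreducible. Unless another field is named, curves, actions and maps are defined over $k$. Thus the actions of $G$ and $\Gamma$ on the points $X(\ol{k})$ of a $G$-curve commute. The action on $k(X)$ is $(g\varphi)(p) = \varphi(g^{-1}p)$. If $G \neq 1$, the target of a $G$-compression of a curve is not a point, and we replace it by its smooth projective model. The compression is then a finite morphism, and it is birational exactly when its degree is $1$.

Besides Galois descent and the Riemann--Roch and Hurwitz formulas, we use the following classical facts.
\begin{itemize}
\item $\cd_2(k) = 0$ if and only if every finite extension of $k$ has odd degree \cite[I.\S 3.3]{Se02}.
\item (Tsen) A conic over the function field of a curve over $\ol{k}$ has a rational point \cite[II.\S 3.3]{Se02}.
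\item (Puiseux) The field $\bigcup_{m \geq 1} \ol{k}((u^{1/m}))$ is algebraically closed \cite[IV.\S 2]{Se79}.
\item (Jordan) A proper subgroup $H$ of a finite group $P$ misses some conjugacy class. Indeed, its conjugates cover at most $[P:H](|H|-1)+1 < |P|$ elements.
\end{itemize}
We also note that a nontrivial element of finite order in $\PGL_2(\ol{k})$ is diagonalizable, so it has exactly two fixed points on $\PP^1$.

\begin{lemma} \label{Lemma_Cotangent}
Let $H$ be a finite group that acts faithfully on a curve $Y$ and fixes $p \in Y(\ol{k})$. Then $H$ acts faithfully on the cotangent line at $p$. Hence $H$ is cyclic, and it embeds in $k^\times$ if $p \in Y(k)$.
\end{lemma}

\begin{proof}
Let $z$ be a local parameter at $p$. If $h \neq 1$ acts trivially on the cotangent line, then $hz = z + az^m + \cdots$ with $a \neq 0$ and $m \geq 2$. So $h^jz = z + jaz^m + \cdots \neq z$ for all $j \geq 1$, although $h$ has finite order.
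\end{proof}

\section{Fixed points and strong incompressibility} \label{Sect_Incompressibility}

One direction of Theorem \ref{Thm_Criterion} rests on the following construction.

\begin{theorem} \label{Thm_Curve}
For every finite group $G$ there is a faithful $G$-curve $X$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item Each $g \in G$ fixes a point of $X(\ol{k})$.
\item Each $g \in G$ with $g^2 = 1$ fixes a point of $X(k)$. In particular, $X(k) \neq \emptyset$.
\item If $\cd_2(k) > 0$, then for any two distinct commuting involutions $\sigma, \tau \in G$ there are $p \in X(\ol{k})$ and $\gamma \in \Gamma$ with $\sigma p = p$ and $\tau p = \gamma p$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{Appendix_Curve}. An equivariant morphism commutes with both $G$ and $\Gamma$, so properties (a)--(c) pass from a curve to the target of any compression.

\begin{prop} \label{Prop_Necessary}
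If no $G$-curve is strongly incompressible, then $G$ has a faithful action on $\PP^1$ satisfying \eqref{Eq_Star}.
\end{prop}

\begin{proof}
We may assume that $G \neq 1$. Among the faithful $G$-curves with properties (a)--(c), choose $Y$ of minimal genus $g_Y$. By hypothesis there is a compression $Y \to Y'$ of degree $d \geq 2$. The curve $Y'$ again has properties (a)--(c), so the Hurwitz formula and minimality give
$$
g_Y - 1 \geq d\,(g_{Y'} - 1) \geq d\,(g_Y - 1).
$$
Hence $g_Y \leq 1$.

Case 1: $g_Y = 1$. The regular differentials on $Y$ form a $k$-vector space of dimension $1$, on which $G$ acts by a character $\chi \colon G \to k^\times$. A nonzero regular differential has no zeros, so it spans every cotangent line. By (a) and Lemma \ref{Lemma_Cotangent}, $\chi$ is therefore injective. The action $z \mapsto \chi(g)z$ on $\PP^1$ is faithful and has the orbit $\{0\}$.

Case 2: $g_Y = 0$. By (b) we have $Y \cong \PP^1$, and we show that this action satisfies \eqref{Eq_Star}. Assume that $\cd_2(k) > 0$, and let $S$ be a Sylow $2$-subgroup of $G$. It is enough to find a $k$-point fixed by $S$, since its $G$-orbit has odd cardinality. This is clear if $S = 1$. Otherwise, let $\sigma$ be a central involution of $S$. The group $\Gamma$ permutes the two fixed points of $\sigma$, and by (b) it fixes one of them. So both are rational, and we may take them to be $0$ and $\infty$.

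As $\sigma$ is central, $S$ permutes $\{0, \infty\}$. Suppose that $\tau \in S$ interchanges the two points. Then $\tau$ has the form $z \mapsto a/z$, so it is an involution distinct from $\sigma$. The point $p$ supplied by (c) is $0$ or $\infty$, and hence $\tau p = \gamma p = p$. This is a contradiction, so $S$ fixes $0$.
\end{proof}

\section{Equivariant maps to the projective line} \label{Sect_Maps}

The next proposition completes the proof of Theorem \ref{Thm_Criterion}.

\begin{prop} \label{Prop_Sufficient}
Suppose that $G$ acts faithfully on $\PP^1$ and that \eqref{Eq_Star} holds. Then every faithful $G$-curve $X$ has $G$-compressions onto $\PP^1$ of arbitrarily large degree. In particular, $X$ is not strongly incompressible.
\end{prop}

\begin{proof}
Put $L = k(X)$ and $K = L^G$, so that $\Gal(L/K) = G$. Let $G$ act diagonally on $\PP^1_L = \PP^1 \times_k \Spec(L)$. By Galois descent, the quotient is a curve $C$ of genus $0$ over $K$, that is, a conic, with $C_L = \PP^1_L$ and $C(K) = \PP^1(L)^G$. An element of $\PP^1(L)$ is a morphism $f \colon X \to \PP^1$, and $g \in G$ sends it to $g \circ f \circ g^{-1}$. So $C(K)$ is the set of equivariant morphisms $X \to \PP^1$.

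The conic $C$ has a divisor of odd degree. Indeed, an odd orbit in $\PP^1(k)$ is a $G$-stable divisor on $\PP^1_L$, and it descends to $C$. If instead $\cd_2(k) = 0$, we use Tsen's theorem: $C$ has a point over $K\ol{k}$, hence over $Kk'$ for some finite extension $k'/k$, and $[Kk':K] = [k':k]$ is odd.

Adding a multiple of a canonical divisor, which has degree $-2$, we get a divisor of degree $1$. By Riemann--Roch there is an isomorphism $\PP^1_K \to C$. Over $L$ it becomes an automorphism of $\PP^1_L$. Thus there are $a, b, c, d \in L$ with $ad \neq bc$ such that
$$
f = \frac{aw+b}{cw+d} \colon X \to \PP^1
$$
is equivariant for every $w \in K$ with $cw + d \neq 0$.

The degree of a function on $X$, meaning the degree of its divisor of poles, is subadditive under sums, products and quotients. From $w = (df-b)/(a-cf)$ we obtain
$$
\deg w \leq 2\deg f + \deg a + \deg b + \deg c + \deg d.
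$$
As $w$ runs through the powers of a nonconstant element of $K$, the degree of $f$ tends to infinity.
\end{proof}

\section{Cyclic, dihedral and polyhedral groups} \label{Sect_Groups}

To apply the criterion, we need only know when these groups act on $\PP^1$. The following facts are well known (see \cite{Beau10}).

\begin{lemma} \label{Lemma_Embeddings}
\begin{enumerate}[\upshape(a)]
\item If $\PGL_2(k)$ has an element of order $n \geq 2$, then $c_n \in k$.
\item If $n \geq 3$ and $c_n \in k$, then $D_{2n}$ acts faithfully on $\PP^1$, with an orbit in $\PP^1(k)$ whose cardinality divides $n$.
\item If $\cd_2(k) = 0$, then $(\ZZ/2\ZZ)^2$, $A_4$, $S_4$ and $A_5$ act faithfully on $\PP^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ratio $\zeta$ of the eigenvalues of a representing matrix is a primitive $n$-th root of unity, and $\zeta + \zeta^{-1} = \mathrm{tr}^2/\det - 2$ lies in $k$. Since $\omega_n$ is a power of $\zeta$, the number $c_n$ is an integer polynomial in $\zeta + \zeta^{-1}$.

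(b) Take
$$
\sigma = \left(\begin{array}{cc} c_n+1 & -1\\ 1 & 1 \end{array}\right), \quad
\tau = \left(\begin{array}{cc} 0 & 1\\ 1 & 0 \end{array}\right).
$$
The eigenvalues $1 + \omega_n^{\pm 1}$ of $\sigma$ have ratio $\omega_n$, and $\tau\sigma\tau$ is the adjugate of $\sigma$. So these matrices generate a copy of $D_{2n}$ in $\PGL_2(k)$. The point $(1:1)$ is fixed by $\tau$, so the cardinality of its orbit divides $n$.

(c) Here $k$ contains $\sqrt{-1}$ and $\sqrt{5}$. The cube and the icosahedron have models centred at the origin with vertices in $\QQ(\sqrt{5})^3$, so their rotation groups $S_4$ and $A_5$ embed in $\mathrm{SO}_3(k)$. This group contains no nontrivial scalars, so it acts faithfully on the conic $x^2+y^2+z^2 = 0$. The conic is $\PP^1$, as it has the point $(1:\sqrt{-1}:0)$. The other two groups are subgroups of $S_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_List}]
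By Theorem \ref{Thm_Criterion}, we must show that a faithful action on $\PP^1$ satisfying \eqref{Eq_Star} exists exactly when the listed condition fails.

(a) This is Lemma \ref{Lemma_Embeddings}(a) and (b). Note that every orbit of $\ZZ/n\ZZ$ has odd cardinality.

(b) If $\omega_n \in k$, the action $z \mapsto \omega_n z$ has the orbit $\{0\}$. Conversely, take a faithful action satisfying \eqref{Eq_Star}. Then $c_n \in k$, so $[k(\omega_n):k] \leq 2$, and $\omega_n \in k$ if $\cd_2(k) = 0$. Otherwise there is an odd orbit in $\PP^1(k)$, and the involution in $G$ fixes one of its points, say $p$. This involution is a power of a generator of $G$, so the two have the same pair of fixed points. Thus $G$ fixes $p$, and $\omega_n \in k$ by Lemma \ref{Lemma_Cotangent}.

(c)--(e) These groups contain $(\ZZ/2\ZZ)^2$. This subgroup would fix a point in any odd orbit, which Lemma \ref{Lemma_Cotangent} forbids. So \eqref{Eq_Star} just says that $\cd_2(k) = 0$. In that case, by Lemma \ref{Lemma_Embeddings}, a faithful action always exists in (c) and (e), and it exists in (d) if and only if $c_n \in k$.
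\end{proof}

\appendix
\section{Proof of Theorem \ref{Thm_Curve}} \label{Appendix_Curve}

Let $\Omega = \bigcup_m \ol{k}((u^{1/m}))$, with its valuation $v$ normalized by $v(u) = 1$. The group $\Gamma$ acts on $\Omega$ through the coefficients. Choose the roots of unity so that $\omega_{mn}^m = \omega_n$, and let $\iota$ be the automorphism of $\Omega$ that fixes the coefficients and replaces each $u^{1/m}$ by $\omega_m u^{1/m}$. Let $\Lambda$ be the group generated by $\Gamma$ and $\iota$. Every $\delta \in \Lambda$ preserves $v$, fixes $k(u)$ pointwise, and restricts to an element $\ol{\delta} \in \Gamma$ on $\ol{k}$.

We need the following form of Krasner's lemma.

\begin{lemma} \label{Lemma_Krasner}
Let $f \in k[u][x]$ be monic and separable of degree $N$ in $x$, and let $M$ be sufficiently large. If $F \in k[u][x]$ is monic of degree $N$ and $F \equiv f \pmod{u^M}$, then $F$ is separable, and the roots of $F$ and of $f$ in $\Omega$ form isomorphic $\Lambda$-sets.
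\end{lemma}

\begin{proof}
Choose $m > 0$ with $m > v(y-y')$ for all distinct roots $y, y'$ of $f$, and let $M \geq Nm$. The $N$ discs $B_y = \{z \in \Omega : v(y-z) \geq m\}$ are disjoint, and $\Lambda$ permutes them as it permutes the roots $y$. Let $z_1, \ldots, z_N$ be the roots of $F$, with multiplicity. Since $v(y) \geq 0$, we have
$$
\sum_j v(y-z_j) = v(F(y)) = v(F(y)-f(y)) \geq Nm.
$$
So each disc contains some $z_j$, and by counting it contains exactly one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Curve}]
If $\cd_2(k) > 0$, choose a Galois extension $E/k$ of even degree and $\gamma_0 \in \Gamma$ whose restriction to $E$ has order $2$. Otherwise put $E = k$. Let $N = 2\,[E:k]\,|G|$, and embed $G$ in $S_N$ by a {\em free} action on $N$ letters. We construct $X$ as an $S_N$-cover of the line.

Step 1: Local models. For each partition $N = e_1 + \cdots + e_l$, take the polynomial
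\begin{equation} \label{Eq_Partition}
\prod_{j=1}^l \left((x-j)^{e_j} - u\right).
\end{equation}
Its roots are the $N$ distinct elements $j + \zeta u^{1/e_j}$, where $\zeta^{e_j} = 1$. The automorphism $\iota$ permutes them with cycle type $(e_1, \ldots, e_l)$. If all $e_j \leq 2$, then $\Gamma$ fixes every root.

If $\cd_2(k) > 0$, take also
\begin{equation} \label{Eq_Klein}
\prod_{\alpha \in A} \left((x-\alpha)^2 - u\right),
\end{equation}
where $A$ is a union of $|G|$ distinct $\Gamma$-orbits of primitive elements of $E/k$. This polynomial lies in $k[u][x]$ and has the $N$ distinct roots $\alpha \pm u^{1/2}$. Here $\iota$ changes the sign, while $\gamma_0$ acts on $A$ as an involution without fixed points. So $\iota$ and $\gamma_0$ define a free action of $(\ZZ/2\ZZ)^2$ on the roots.

Call all these polynomials $f_1, \ldots, f_r$, and choose $M$ large enough for Lemma \ref{Lemma_Krasner} to apply to each.

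Step 2: The curve. The Chinese Remainder Theorem in $k[t]$, applied to each coefficient, gives $F(t,x) \in k[t][x]$, monic of degree $N$ in $x$, with
$$
F(i+u, x) \equiv f_i(u,x) \pmod{u^M} \qquad (1 \leq i \leq r).
$$
By Lemma \ref{Lemma_Krasner}, $F$ is separable. Let $L$ be its splitting field over $k(t)$, and number the roots so as to view $\Gal(L/k(t))$ inside $S_N$. For each $i$, choose a $k$-embedding $\theta_i \colon L \to \Omega$ with $\theta_i(t) = i+u$. Its image is the splitting field of $F(i+u,x)$ over $k(u)$, which is $\Lambda$-stable. We obtain homomorphisms
$$
\rho_i \colon \Lambda \to \Gal(L/k(t)) \subset S_N, \qquad \rho_i(\delta) = \theta_i^{-1} \circ \delta \circ \theta_i.
$$
By Lemma \ref{Lemma_Krasner} again, the permutation representation $\rho_i$ is isomorphic to the action of $\Lambda$ on the roots of $f_i$.

Let $k_0$ be the algebraic closure of $k$ in $L$. Since $\theta_i(k_0) \subset \ol{k}$, every $\rho_i(\iota)$ lies in $\Gal(L/k_0(t))$. These elements have all possible cycle types, so Jordan's lemma gives $\Gal(L/k_0(t)) = S_N$. It follows that $\Gal(L/k(t)) = S_N$ and $k_0 = k$. Therefore $L$ is the function field of a geometrically irreducible curve $X$, on which $S_N$ acts faithfully.

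Step 3: The points. For $y \in \Omega$, let $y(0) \in \ol{k} \cup \{\infty\}$ be its value at $u = 0$. The place $\varphi \mapsto \theta_i(\varphi)(0)$ of $L/k$ is evaluation at a point $p_i \in X(\ol{k})$. For all $\delta \in \Lambda$ and $\varphi \in L$,
$$
\varphi\bigl(\rho_i(\delta)^{-1}p_i\bigr) = \bigl(\rho_i(\delta)\varphi\bigr)(p_i) = \bigl(\delta\,\theta_i(\varphi)\bigr)(0) = \ol{\delta}\bigl(\varphi(p_i)\bigr) = \varphi\bigl(\ol{\delta}p_i\bigr).
$$
Thus $\rho_i(\delta)^{-1}p_i = \ol{\delta}p_i$. Consequently, for any $h \in S_N$, the point $p = hp_i$ satisfies
\begin{equation} \label{Eq_Points}
h\rho_i(\iota)h^{-1}p = p \quad \textrm{and} \quad h\rho_i(\gamma)^{-1}h^{-1}p = \gamma p \quad \textrm{for all } \gamma \in \Gamma.
\end{equation}

Given $g \in G$, let $f_i$ be the polynomial \eqref{Eq_Partition} for its cycle type, and choose $h$ with $g = h\rho_i(\iota)h^{-1}$. By \eqref{Eq_Points}, $g$ fixes $p = hp_i$, which proves (a). If $g^2 = 1$, then $\rho_i$ is trivial on $\Gamma$. So \eqref{Eq_Points} shows that $p \in X(k)$, which proves (b).

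For (c), let $f_i$ be the polynomial \eqref{Eq_Klein}. The pairs $(\sigma, \tau)$ and $(\rho_i(\iota), \rho_i(\gamma_0))$ define two free actions of $(\ZZ/2\ZZ)^2$ on $N$ letters, and any two such actions are isomorphic. Hence some $h \in S_N$ satisfies $\sigma = h\rho_i(\iota)h^{-1}$ and $\tau = h\rho_i(\gamma_0)h^{-1}$. Since $\tau = \tau^{-1}$, equation \eqref{Eq_Points} gives $\sigma p = p$ and $\tau p = \gamma_0 p$ for $p = hp_i$.
\end{proof}

\end{document}
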